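\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{customthm}{Theorem}
\renewcommand{\thecustomthm}{\Alph{customthm}}
\newtheorem{customconj}{Conjecture}
\theoremstyle{definition}
\newtheorem{remk}[thm]{Remark}

\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\BMHP}{\mathbf{(BMHP)}}
\newcommand{\BMWA}{\mathbf{(BMWA)}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\inv}{inv}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\Hr}{\mathrm{H}}
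\newcommand{\Zr}{\mathrm{Z}}
\newcommand{\Abb}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Uscr}{\mathscr{U}}

\title{On the descent conjecture for connected groups:\\ a proof by enlarging the structure group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wittenberg's descent conjecture compares the Brauer--Manin obstruction on a rationally connected variety over a number field with that on the twists of a torsor above it. For torsors under connected linear algebraic groups, it is a theorem of Nguyen Manh Linh. We give a short proof of this theorem. We dominate the given torsor by a torsor under a larger connected group on which, after any twist, the relevant Brauer classes become constant. It then only remains to lift local points, with no orthogonality condition, and this is a classical application of Kottwitz's exact sequence. Neither the toric case nor Cao's descent formula is assumed.
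\end{abstract}

{\em 2020 Mathematics subject classifications (MSC).} 11E72, 14F22, 14G12.

\tableofcontents

\section{Introduction}

\subsection{Descent and the Brauer--Manin set}

Let $k$ be a number field and $X$ a smooth geometrically integral $k$-variety. Give $X(k_\Omega):=\prod_v X(k_v)$ the product topology. Following Manin, one pairs a family $(x_v)_v \in X(k_\Omega)$ with an unramified Brauer class $\alpha \in \Br_{\nr}(X)$ by forming the sum
\begin{equation} \label{eq:BM} \tag{BM}
    \sum_v \inv_v \alpha(x_v) \in \mathbb{Q}/\mathbb{Z}.
\end{equation}
The families for which all these sums vanish form a closed subset $X(k_\Omega)^{\Br_{\nr}(X)}$, which contains $X(k)$ by the reciprocity law. As in \cite{Lin23}, we say that $X$ has the property $\BMHP$ if this subset is empty or $X(k) \neq \varnothing$, and that $X$ has the property $\BMWA$ if $X(k)$ is dense in it. Colliot-Th\'el\`ene has conjectured that rationally connected varieties have both properties.

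Given a torsor $f: Y \to X$ under a linear algebraic group $G$, every rational point of $X$ lifts to one of the twists $f^\sigma: Y^\sigma \to X$, where $[\sigma] \in \Hr^1(k,G)$. Descent theory seeks a similar statement for the Brauer--Manin set, with the following goal (see \cite[Conjecture 3.7.4]{Wit24} and \cite[\S 1.1]{Lin23}).

\begin{customconj}[Wittenberg] \label{conj:Descent}
Suppose that $Y$ is rationally connected. Each of the properties $\BMHP$ and $\BMWA$ holds for $X$ as soon as it holds for all the twists $Y^\sigma$.
\end{customconj}

The method goes back to Colliot-Th\'el\`ene and Sansuc \cite{CTS87}. Harpaz and Wittenberg proved Conjecture \ref{conj:Descent} for tori \cite{HW20} and for finite supersolvable groups \cite{HW24}, and a recent preprint of Demeio \cite{Dem26} treats finite solvable groups. The case of connected groups is the main theorem of Linh's article \cite[Theorem 3.11]{Lin23}, and it is this result that we reprove.

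\begin{customthm}[Linh] \label{customthm:Main}
Let $f: Y \to X$ be a torsor under a connected linear algebraic group $G$, where $X$ is a smooth rationally connected variety over a number field $k$. Then
\begin{equation*}
    X(k_\Omega)^{\Br_{\nr}(X)} = \ol{\bigcup_{[\sigma] \in \Hr^1(k,G)} f^{\sigma}\big(Y^{\sigma}(k_\Omega)^{\Br_{\nr}(Y^{\sigma})}\big)},
\end{equation*}
the closure being taken in $X(k_\Omega)$. Consequently, Conjecture \ref{conj:Descent} is true for $f$.
\end{customthm}

We know of two earlier proofs. Linh first lifts an adelic point of $X$ to a twist of $Y$. The bulk of his argument then makes the lift orthogonal to the unramified Brauer group, by changing the twist and moving the point in its fibres. This involves Borovoi's abelianized cohomology, relative units-Picard complexes, Poitou--Tate duality for complexes of tori, and a series of compatibilities between them. Tian \cite{Tia26} deduces the theorem, under weaker hypotheses, from Cao's descent formula \cite[Th\'eor\`eme 5.9]{Cao18}. The deduction is short, but Cao's formula is itself a theorem producing lifts orthogonal to prescribed Brauer classes. It rests on the theory of the invariant Brauer subgroup developed in \cite[\S 3 and \S 5]{Cao18}.

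\subsection{Enlarging the structure group}

In our proof the lift never has to be corrected. Say that a torsor $W \to X$ under $H$ {\em dominates} a torsor $Y \to X$ under $G$ if we are given a surjective homomorphism $H \to G$ and an $X$-morphism $W \to Y$ that is equivariant for it. Any cocycle $\tau \in \Zr^1(k,H)$ then yields a morphism $W^\tau \to Y^\tau$, where $Y^\tau$ is the twist of $Y$ by the image of $\tau$. We prove the following geometric statement.

\begin{customthm} \label{customthm:Enlarge}
Let $k$ be a field of characteristic $0$ with $\Hr^3(k,\Gm) = 0$, for instance a number field. Let $Y \to X$ be a torsor under a connected linear algebraic group, where $X$ is a smooth rationally connected $k$-variety. Over some dense open subset $U \subseteq X$, the torsor $Y_U$ is dominated by a torsor $W \to U$ under a connected linear algebraic group $H$ such that, for every $\tau \in \Zr^1(k,H)$, the image of
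\begin{equation*}
    \Br_{\nr}(Y^\tau) \to \Br(W^\tau)
\end{equation*}
consists of constant classes.
\end{customthm}

By reciprocity, {\em every} family of local points of $W^\tau$ then maps into the Brauer--Manin set of $Y^\tau$. Theorem \ref{customthm:Main} is thus reduced to lifting local points to some twist of $W$. This is the known first step of Linh's argument, applied to $W$ instead of $Y$.

Theorem \ref{customthm:Enlarge} comes from one principle: a connected group acts trivially on a discrete Picard group. We apply it to equivariant compactifications three times: to see that the geometric Brauer classes come from the base, to compose two torsors, and to pass from one twist to all of them. Besides class field theory, the arithmetic inputs are Harari's formal lemma and Kottwitz's description of the image of $\Hr^1(k,H) \to \prod_v \Hr^1(k_v,H)$, each used once. All connected groups are treated simultaneously, with no reduction to reductive groups or to tori. The adelic formulas for arbitrary smooth $X$ through which the earlier proofs pass (\cite[Theorem 3.9]{Lin23} and Cao's formula) are neither used nor reproved here.

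Several ingredients are borrowed. The idea of expressing a Brauer--Manin condition on $Y$ by a composite torsor $W \to Y \to X$ is due to Harari and Skorobogatov \cite{HS05}, for finite $G$. Related constructions, with $\PGL_n$-torsors and Weil restrictions, occur in the comparison of the \'etale Brauer--Manin and descent obstructions \cite{Dem09, Sko09, CDX19}. Composite torsors also appear in \cite{Cao18}, and equivariant compactifications in \cite{Tia26}. The results of Section \ref{sec:Preliminary} are all known; we prove them, except for the theorems of Kottwitz and Harari. What appears to be new is Theorem \ref{customthm:Enlarge} and its use to obtain Theorem \ref{customthm:Main}, which occupy Section \ref{sec:Connected}.

\subsection{Notations and conventions}

{\bf Fields and varieties.} All fields have characteristic $0$. We write $\bar{k}$ for an algebraic closure of $k$ and $\Gamma_k$ for the absolute Galois group, and we put $\bar{V} := V \times_k \bar{k}$ for a $k$-variety $V$. Cohomology is \'etale or Galois. If $k$ is a number field, then $\Hr^3(k,\Gm) = 0$ \cite[\S 11.4]{Tat67}. In that case, for $B \subseteq \Br(V)$, we let $V(\Abb_k)^B$ be the set of adelic points for which \eqref{eq:BM} vanishes for all $\alpha \in B$.

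{\bf Twisting.} Groups act on the right. Let $V$ be a $G$-variety which is either quasi-projective or a torsor over some variety. For $\sigma \in \Zr^1(k,G)$, the twist $V^\sigma$ is the $k$-form of $\bar{V}$ on which $s \in \Gamma_k$ acts by $y \mapsto {}^s y \cdot \sigma_s^{-1}$. An equivariant morphism induces a morphism between the twists, which is the original one over $\bar{k}$. If $Y \to X$ is a torsor under $G$ and $F/k$ is a field extension, a point $x \in X(F)$ lifts to $Y^\sigma(F)$ exactly when the class $[Y](x) \in \Hr^1(F,G)$ of its fibre is the restriction of $[\sigma]$. See \cite[Chapter 2]{Sko01}.

{\bf Brauer group.} Our reference is \cite{CTS21}. For $V$ smooth and geometrically integral, $\Br(V) := \Hr^2(V,\Gm)$ injects into $\Br(k(V))$. The subgroup $\Br_{\nr}(V)$ consists of the classes unramified at every discrete valuation of $k(V)$ trivial on $k$. It is preserved by pullback and equals the Brauer group of any smooth compactification of $V$. A class is {\em constant} if it comes from $\Br(k)$. Put $\Br_1(V) := \Ker(\Br(V) \to \Br(\bar{V}))$. If $V$ is moreover projective, the Hochschild--Serre spectral sequence gives an exact sequence, functorial in $V$,
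\begin{equation} \label{eq:HS}
    \Br(k) \to \Br_1(V) \to \Hr^1(k,\Pic(\bar{V})) \to \Hr^3(k,\Gm).
\end{equation}

{\bf Rational connectedness.} This is a property of $\bar{V}$, and it includes integrality. If $V$ is smooth, projective and rationally connected, then $\Hr^1(V,\Ocal_V) = 0$, the group $\Pic(\bar{V})$ is free of finite rank, and $\Br(\bar{V})$ is finite (see \cite[Corollary 4.18]{Deb01} and \cite[Chapter 5]{CTS21}). In particular, $\Hr^1(k,\Pic(\bar{V}))$ is finite. A fibration with rationally connected base and general fibre has rationally connected total space \cite[Corollary 1.3]{GHS03}. Connected linear groups are rational over $\bar{k}$, so this applies to their torsors over a rationally connected base.

\section{Preliminary results} \label{sec:Preliminary}

\subsection{Actions of connected groups}

In this subsection, $G$ is a connected linear algebraic group over a field $k$.

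\begin{lemm} \label{lemm:Compactification}
A smooth affine geometrically integral $G$-variety $Z$ embeds equivariantly, as a dense open subset, in a smooth projective $G$-variety.
\end{lemm}
\begin{proof}
Embed $Z$ as a closed stable subvariety of a finite-dimensional representation $M$ of $G$, and take its closure in $\Pbb(M \oplus k)$. The functorial resolution of singularities of this closure is projective and is an isomorphism over $Z$, and the action of $G$ lifts to it \cite[Theorem 3.36, Proposition 3.9.1]{Kol07}.
\end{proof}

In the next two lemmata, $V$ is a smooth projective geometrically integral $G$-variety with $\Hr^1(V,\Ocal_V) = 0$. We write $\rho, p: V \times_k G \to V$ for the action and the projection.

\begin{lemm} \label{lemm:Picard}
For every line bundle $\Lcal$ on $\bar{V}$, the line bundle $\rho^\ast \Lcal \otimes p^\ast \Lcal^{-1}$ is a pullback from $\bar{G}$. In particular, for every $\sigma \in \Zr^1(k,G)$, the identification $\Pic(\ol{V^\sigma}) = \Pic(\bar{V})$ is $\Gamma_k$-equivariant.
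\end{lemm}
\begin{proof}
The Picard scheme of $\bar{V}$ is a constant group scheme, since its tangent space $\Hr^1(\bar{V},\Ocal_{\bar{V}})$ vanishes. The line bundle in question defines a morphism from $\bar{G}$ to this scheme which sends $1$ to $0$. As $\bar{G}$ is connected, the morphism is zero, and this is the first assertion. It follows that $G(\bar{k})$ acts trivially on $\Pic(\bar{V})$. The two actions of $s \in \Gamma_k$ differ by that of $\sigma_s$, so they agree.
\end{proof}

The next lemma is a special case of \cite[Th\'eor\`eme 2.7]{Cao18}; see also \cite{HS05}, \cite[Lemma 2.13]{BD13} and \cite{FILA22}. Since $V$ is projective, it can be proved by Mumford's construction of theta groups \cite[\S 23]{Mum70}.

\begin{lemm} \label{lemm:Composition}
Let $\pi: E \to V$ be a torsor under a $k$-torus $T$. There are a central extension
\begin{equation*}
    1 \to T \to H \to G \to 1
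\end{equation*}
of connected linear algebraic groups and an action of $H$ on $E$, extending that of $T$, for which $\pi$ is equivariant. If a stable open subset $Z \subseteq V$ is a $G$-torsor over a variety $U$, then $W := \pi^{-1}(Z)$ is an $H$-torsor over $U$.
\end{lemm}
\begin{proof}
For a $k$-scheme $S$, let $H(S)$ be the set of pairs $(g,\phi)$, where $g \in G(S)$ and $\phi$ is a $T$-equivariant automorphism of $E \times_k S$ lying over the automorphism $g$ of $V \times_k S$. With the law $(g,\phi)(g',\phi') = (gg',\phi' \circ \phi)$, this is an fppf sheaf of groups acting on $E$ on the right. The kernel of $H(S) \to G(S)$ is $T(V \times_k S)$, which equals $T(S)$ because $T$ is affine and $\Hr^0(V,\Ocal_V) = k$. It is central, as each $\phi$ commutes with $T$.

To see that $H \to G$ is an epimorphism, it suffices to lift the universal point $\mathrm{id} \in G(G)$ over an \'etale cover $S \to G$. Such a lift is an isomorphism of $T$-torsors $p^\ast E \cong \rho^\ast E$ over $V \times_k S$. Over $\bar{k}$, the torus $T$ splits and $E$ is given by finitely many line bundles. By Lemma \ref{lemm:Picard}, the required isomorphism then exists over each member of a finite open cover of $\bar{G}$. These data are defined over a finite extension of $k$, which provides $S$. Thus $H \to G$ is a torsor under $T$, and $H$ is represented by a connected linear algebraic group.

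Finally, $W \to U$ is smooth and surjective. The map $W \times_k H \to W \times_U W$, $(w,h) \mapsto (w,w \cdot h)$, is a morphism of $T$-torsors over the isomorphism $W \times_k G \to W \times_U Z$, $(w,g) \mapsto (w,\pi(w) \cdot g)$. It is therefore an isomorphism.
\end{proof}

\subsection{Lifting local points}

In this subsection, $k$ is a number field and $H$ is a connected linear algebraic $k$-group. Let $\Ext(H,\Gm)$ be the group of central extensions of $H$ by $\Gm$. It is isomorphic to $\Pic(H)$ and is finite \cite[Proposition 2.9]{CTX09}. Each $e \in \Ext(H,\Gm)$ gives a connecting map $\delta_e: \Hr^1(S,H) \to \Br(S)$, functorial in the $k$-scheme $S$. We quote two classical theorems. The first is from \cite[2.5, 2.6]{Kot86}; for this formulation, see \cite[Th\'eor\`eme 9.4]{CT08} and \cite[Theorem 3.1]{CTX09}. For the second, see \cite[Corollaire 2.6.1]{Har94} and \cite[Proposition 1.1]{CTS00}.

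\begin{thm}[Kottwitz] \label{thm:Kottwitz}
Let $(\xi_v)_v \in \prod_v \Hr^1(k_v,H)$, with $\xi_v$ trivial for almost all $v$. If $\sum_v \inv_v \delta_e(\xi_v) = 0$ for all $e \in \Ext(H,\Gm)$, then $(\xi_v)_v$ comes from $\Hr^1(k,H)$.
\end{thm}

\begin{thm}[Harari's formal lemma] \label{thm:Formal}
Let $U$ be a dense open subset of a smooth proper geometrically integral $k$-variety $X^c$, and let $B \subseteq \Br(U)$ be a finite subgroup. The closure of $U(\Abb_k)^B$ in $X^c(k_\Omega)$ contains $X^c(k_\Omega)^{\Br(X^c)}$.
\end{thm}

Their combination below is standard; compare \cite{Har02}, \cite[proof of Theorem 3.5]{CDX19} and \cite[Lemma 3.7]{Lin23}. It asserts nothing about Brauer classes on the twist.

\begin{prop} \label{prop:Lifting}
Let $X$ be a smooth geometrically integral $k$-variety, $U \subseteq X$ a dense open subset, and $W \to U$ a torsor under $H$. Let $\Uscr \subseteq X(k_\Omega)$ be an open set meeting $X(k_\Omega)^{\Br_{\nr}(X)}$. Then $\Uscr$ meets the image of $W^\tau(k_\Omega)$ for some $\tau \in \Zr^1(k,H)$.
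\end{prop}
\begin{proof}
The finitely many classes $\delta_e([W])$ generate a finite subgroup $B$ of the torsion group $\Br(U)$. By Theorem \ref{thm:Formal}, applied to a smooth compactification of $X$, there is a point $(x_v)_v \in \Uscr \cap U(\Abb_k)^B$. Put $\xi_v := [W](x_v)$. For almost all $v$, the fibre over $x_v$ extends to a torsor under a smooth group scheme with connected fibres over the integers of $k_v$, so $\xi_v$ is trivial by Lang's theorem and Hensel's lemma. For every $e$, we have
\begin{equation*}
    \sum_v \inv_v \delta_e(\xi_v) = \sum_v \inv_v \big(\delta_e([W])(x_v)\big) = 0.
\end{equation*}
Theorem \ref{thm:Kottwitz} gives a cocycle $\tau$ whose class restricts to $\xi_v$ for all $v$. Each $x_v$ then lifts to $W^\tau(k_v)$.
\end{proof}

\section{Descent under connected linear algebraic groups} \label{sec:Connected}

We construct the torsor of Theorem \ref{customthm:Enlarge} in two steps, $W \to Z \to Y_U$. The unramified classes become algebraic on $Z$, and then constant on $W$.

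\subsection{Transcendental classes}

In this subsection, $X$ is a smooth geometrically integral variety over a field $k$, and $Y \to X$ is a torsor under a connected linear algebraic $k$-group $G$. Put $K := \bar{k}(X)$. The following lemma is a weak form of \cite[Lemma 3.1]{Lin23}, which we prove directly.

\begin{lemm} \label{lemm:Generic}
The group $\Br_{\nr}(\bar{Y})$ is contained in the image of $\Br(K) \to \Br(\bar{k}(Y))$.
\end{lemm}
\begin{proof}
Let $P$ be the generic fibre of $\bar{Y} \to \bar{X}$, a $K$-torsor under $G_K$. Choose $y \in P(\bar{K})$ and define $\sigma \in \Zr^1(K,G)$ by ${}^s y = y \cdot \sigma_s$. The map $g \mapsto y \cdot g^{-1}$ identifies $P$ with the twist by $\sigma$ of the variety $G_K$, on which $G_K$ acts by right translations. Let $C$ be a smooth projective compactification of $\bar{G}$ that is equivariant for right translations (Lemma \ref{lemm:Compactification}). Then $P^c := (C_K)^\sigma$ is a smooth compactification of $P$.

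The variety $C$ is rational, so $\Br(P^c_{\bar{K}}) = 0$. By Lemma \ref{lemm:Picard} over $K$, the $\Gamma_K$-module $\Pic(P^c_{\bar{K}})$ is $\Pic(C_{\bar{K}}) = \Pic(C)$, which is torsion-free with trivial action. Hence $\Hr^1(K,\Pic(P^c_{\bar{K}})) = 0$, and \eqref{eq:HS} shows that $\Br(K) \to \Br(P^c)$ is surjective. A valuation of $\bar{k}(Y) = K(P)$ that is trivial on $K$ is trivial on $\bar{k}$, so $\Br_{\nr}(\bar{Y}) \subseteq \Br_{\nr}(P) = \Br(P^c)$.
\end{proof}

\begin{prop} \label{prop:Transcendental}
Suppose that $X$ is rationally connected. Over some dense affine open subset $U \subseteq X$, the torsor $Y_U$ is dominated by a torsor $Z \to U$ under a connected linear algebraic $k$-group such that $\Br_{\nr}(\bar{Y}) \to \Br(\bar{Z})$ is zero.
\end{prop}
\begin{proof}
As $Y$ is rationally connected, $\Br_{\nr}(\bar{Y})$ is finite. By Lemma \ref{lemm:Generic}, its elements are the images of classes $\alpha_1,\dots,\alpha_m \in \Br(K)$. Each $\alpha_i$ is the class of a central simple algebra, that is, of a $K$-torsor under some $\PGL_{n_i}$. For a suitable dense affine open $U \subseteq X$ and a finite extension $L \subseteq \bar{k}$ of $k$, these torsors come from torsors $P_i \to U_L$ under $\PGL_{n_i}$.

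Let $Q_i := \Res_{U_L/U}(P_i)$ be the Weil restriction. Then $\bar{Q}_i$ is the fibre product over $\bar{U}$ of the base changes of $P_i$ along the $k$-embeddings $L \to \bar{k}$. In particular, $Q_i \to U$ is a torsor under $\Res_{L/k}(\PGL_{n_i})$, and there is a $\bar{U}$-morphism $\bar{Q}_i \to P_i \times_L \bar{k}$. Put
\begin{equation*}
    Z := Y_U \times_U Q_1 \times_U \cdots \times_U Q_m.
\end{equation*}
This is a torsor under the connected group $G \times_k \prod_i \Res_{L/k}(\PGL_{n_i})$, and it dominates $Y_U$. Each $P_i$ becomes trivial over $\bar{Z}$, so each $\alpha_i$ vanishes in $\Br(\bar{k}(Z))$. Since $\Br(\bar{Z})$ injects into this group, the proposition follows.
\end{proof}

\subsection{Algebraic classes}

\begin{prop} \label{prop:Algebraic}
Let $k$ be a field with $\Hr^3(k,\Gm) = 0$, and $U$ a smooth affine rationally connected $k$-variety. Any torsor $Z \to U$ under a connected linear algebraic group $G'$ is dominated by a torsor $W \to U$ under a connected linear algebraic group $H$ with the following property: for every $\tau \in \Zr^1(k,H)$, all the classes in $\Br_{\nr}(Z^\tau) \cap \Br_1(Z^\tau)$ become constant on $W^\tau$.
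\end{prop}
\begin{proof}
The variety $Z$ is affine and rationally connected. Let $V$ be a smooth projective $G'$-equivariant compactification of it (Lemma \ref{lemm:Compactification}). The group $\Hr^1(k,\Pic(\bar{V}))$ is finite. By \eqref{eq:HS} and the assumption on $k$, its elements are the images of classes $\beta_1,\dots,\beta_r \in \Br_1(V)$. Choose a finite extension $L/k$ such that all the $\beta_i$ vanish in $\Br(V_L)$, and define a torus $T_0$ by
\begin{equation*}
    1 \to \Gm \to \Res_{L/k}(\Gm) \to T_0 \to 1.
\end{equation*}
By the resulting exact sequence $\Hr^1(V,T_0) \to \Br(V) \to \Br(V_L)$, each $\beta_i$ is the image of the class of a $T_0$-torsor $E_i \to V$. Then $E := E_1 \times_V \cdots \times_V E_r$ is a torsor under $T := T_0^r$. Each $E_i$ becomes trivial over $E$, so each $\beta_i$ vanishes in $\Br(E)$. Lemma \ref{lemm:Composition} gives a central extension $H$ of $G'$ by $T$ acting on $E$, and the preimage $W \subseteq E$ of $Z$ is an $H$-torsor over $U$ that dominates $Z$.

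To deal with the twists, we compactify $E$. The torus $T_0$ acts on the projective space $\Pbb(L)$ of lines in the $k$-vector space $L$, and the orbit of the line $k \cdot 1$ is open and free. Hence $E$ is a dense open subset of the contracted product
\begin{equation*}
    E^c := E \times^T_k \Pbb(L)^r.
\end{equation*}
This is a fibre product of Severi--Brauer schemes over $V$, so it is smooth, projective and rationally connected. As $T$ is central in $H$, the action of $H$ on the factor $E$ descends to $E^c$, and the morphisms $E \hookrightarrow E^c \to V$ are equivariant. The $\beta_i$ vanish in $\Br(E^c) \subseteq \Br(E)$. By the functoriality of \eqref{eq:HS}, the pullback
\begin{equation} \label{eq:Zero}
    \Hr^1(k,\Pic(\bar{V})) \to \Hr^1(k,\Pic(\ol{E^c}))
\end{equation}
is therefore zero.

Now let $\tau \in \Zr^1(k,H)$. The morphism $(E^c)^\tau \to V^\tau$ coincides with $E^c \to V$ over $\bar{k}$. By Lemma \ref{lemm:Picard}, applied to the $H$-varieties $V$ and $E^c$, twisting changes neither of the two Galois modules in \eqref{eq:Zero}. The corresponding map for $(E^c)^\tau \to V^\tau$ is thus \eqref{eq:Zero} itself, which is zero. By \eqref{eq:HS} again, every class in $\Br_1(V^\tau)$ becomes constant on $(E^c)^\tau$, hence on its open subset $W^\tau$. Finally, $\Br_1(V^\tau) = \Br_{\nr}(Z^\tau) \cap \Br_1(Z^\tau)$, because $V^\tau$ is a smooth compactification of $Z^\tau$ and $\Br(\bar{V})$ injects into $\Br(\bar{Z})$.
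\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{customthm:Enlarge}]
Take $Z \to U$ as in Proposition \ref{prop:Transcendental}, then $W$ and $H$ as in Proposition \ref{prop:Algebraic}. Let $\tau \in \Zr^1(k,H)$ and $\gamma \in \Br_{\nr}(Y^\tau)$. The pullback of $\gamma$ to $Z^\tau$ is unramified. It lies in $\Br_1(Z^\tau)$, since $Z^\tau \to Y^\tau$ becomes $\bar{Z} \to \bar{Y}$ over $\bar{k}$ and $\gamma$ becomes an element of $\Br_{\nr}(\bar{Y})$. Hence $\gamma$ is constant on $W^\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{customthm:Main}]
The left hand side is closed, and it contains each member of the union by the functoriality of \eqref{eq:BM}. Conversely, let $\Uscr \subseteq X(k_\Omega)$ be an open set meeting the left hand side. Take $W \to U$ and $H$ as in Theorem \ref{customthm:Enlarge}. By Proposition \ref{prop:Lifting}, there are $\tau \in \Zr^1(k,H)$ and $(w_v)_v \in W^\tau(k_\Omega)$ whose image in $X(k_\Omega)$ lies in $\Uscr$. Let $\sigma \in \Zr^1(k,G)$ be the image of $\tau$, and $(y_v)_v \in Y^\sigma(k_\Omega)$ the image of $(w_v)_v$. The pullback to $W^\tau$ of any $\gamma \in \Br_{\nr}(Y^\sigma)$ comes from some $c \in \Br(k)$, so
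\begin{equation*}
    \sum_v \inv_v \gamma(y_v) = \sum_v \inv_v c = 0
\end{equation*}
by the reciprocity law. Thus $\Uscr$ meets $f^\sigma(Y^\sigma(k_\Omega)^{\Br_{\nr}(Y^\sigma)})$, which proves the equality.

If $Y^\sigma$ has the property $\BMHP$, the existence of $(y_v)_v$ gives a rational point on $Y^\sigma$, hence on $X$. If $Y^\sigma$ has the property $\BMWA$, this point can be chosen in $(f^\sigma)^{-1}(\Uscr)$, so that $X(k)$ meets $\Uscr$. This proves the last assertion.
\end{proof}

\begin{remk}
In \cite{Tia26}, rational connectedness is replaced by the assumption that $X$ is smooth and geometrically integral, that $\pi_1(\ol{Y^c})^{\mathrm{ab}} = 0$, and that $\Br(Y^c)$ is finite modulo constants, where $Y^c$ is a smooth projective model of $Y$. With two more references, our proof covers this case as well. Indeed, the rational connectedness of $X$ served only two purposes.

In Proposition \ref{prop:Transcendental}, it made $\Br_{\nr}(\bar{Y})$ finite. By Lemma \ref{lemm:Generic}, $G(\bar{k})$ acts trivially on this group, so every $\Br_{\nr}(Y^\sigma)$ maps into the same subgroup $\Br_{\nr}(\bar{Y})^{\Gamma_k}$, and only this subgroup has to vanish on $\bar{Z}$. It is finite, because the image of $\Br(Y^c)$ has finite index in it \cite[Th\'eor\`eme 2.1]{CTS13}.

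In Proposition \ref{prop:Algebraic}, it made $\Pic(\bar{V})$ and $\Pic(\ol{E^c})$ torsion-free, which implies their finite generation and the vanishing of $\Hr^1(-,\Ocal)$. The varieties $\bar{V}$ and $\ol{E^c}$ admit dominant rational maps to $\ol{Y^c}$ with rationally connected general fibres, so they have the same fundamental group as $\ol{Y^c}$ \cite[Theorem 5.2]{Kol93}. Their Picard groups are then torsion-free by Kummer theory.
\end{remk}

\end{document}
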